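\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Sch}{Schr\"odinger }

\begin{document}

\title{Resonances of many-body discrete \Sch operators and their continuum limit}
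\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a complex distortion for \Sch operators of arbitrarily many particles on a lattice. It acts on the gaps between consecutive particles. For dilation analytic pair potentials, including the Coulomb potential, we prove that the lattice resolvent continues meromorphically to any compact part of the Balslev--Combes region when the mesh is small, and that its poles converge to the continuum resonances with multiplicities. The same distortion applies to sums of an exterior analytic potential and a singular, exponentially decaying potential without any analyticity. For these we continue the many-body resolvent through every non-threshold energy, in the continuum as well as on the lattice, and we again prove convergence of the resonances.
\end{abstract}

\section{Introduction}

This paper concerns the resonances of the many-body operator
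\[
H=T+\sum_{0\le i<j\le N}V_{ij}(x_j-x_i)\quad\text{on }L^2(\RR^{dN})
\]
and of its discretization
\[
H_h=T_h+\sum_{0\le i<j\le N}V_{ij,h}(x_j-x_i)\quad\text{on }\ell^2(h\ZZ^{dN}).
\]
There are $N+1$ particles in dimension $d$, where $N,d\ge1$ are arbitrary. Positions are measured from particle $0$, so that $x_0=0$. For $j\ge1$ let $t_{j\alpha}(r)$ be the operator replacing the coordinate $x_{j\alpha}$ by $x_{j\alpha}+r$. Particle $0$ is moved by $t_{0\alpha}(r)=\prod_{j\ge1}t_{j\alpha}(-r)$. The kinetic energy is
\[
T_h=\sum_{j=0}^N\sum_{\alpha=1}^d\beta_jK_{j\alpha},\qquad
K_{j\alpha}=h^{-2}\bigl(2-t_{j\alpha}(h)-t_{j\alpha}(-h)\bigr),
\]
and $T$ is the same sum with $K_{j\alpha}=-t_{j\alpha}''(0)$. Here $\beta_1,\dots,\beta_N>0$ and $\beta_0\ge0$. The case $\beta_0>0$ is a translation invariant system at total momentum zero, and the case $\beta_0=0$ is a system with a fixed center. The total potentials are denoted by $V$ and $V_h$, and we sometimes regard $H$ as the case $h=0$. Norms on lattices include the volume of a mesh cube.

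Let $\Omega$ be a connected open set which meets $\CC_+=\{\IM z>0\}$. We say that the resolvent of $H_h$ \emph{continues to} $\Omega$ if $\chi(H_h-z)^{-1}\chi$ extends meromorphically from $\Omega\cap\CC_+$ to $\Omega$ whenever $\chi$ is the indicator function of a ball. The poles form the set $\Res(H_h)$ of resonances, real poles included. The multiplicity of a resonance is the supremum over $\chi$ of the rank of the residue.

\subsection{Dilation analytic potentials}

\begin{asm}\label{asm-1}
There are $0<c_0\le1$ and $0<\mu\le\nu<\min\{2,d/2\}$ such that each $V_{ij}$ is real on $\RR^d\setminus\{0\}$, is analytic in the cone $\{x+iy\in\CC^d\mid |y|<c_0|x|\}$, and obeys $|V_{ij}(x+iy)|\lesssim|x|^{-\mu}+|x|^{-\nu}$ in every smaller cone.
\end{asm}

We take $V_{ij,h}(x)=V_{ij}(x)$ for $x\neq0$, and we let $V_{ij,h}(0)$ be any real number of size $O(h^{-\nu})$.

Let $H(\theta)=e^{-2\theta}T+V(e^\theta x)$ and $0<\gamma<\arctan c_0$. By the Balslev--Combes theorem (\cite{BC}, \cite[Section XIII.10]{RS}), the essential spectrum $\Sigma_\gamma$ of $H(i\gamma)$ is a closed union of half-lines of direction $e^{-2i\gamma}$. They start at the real and complex thresholds and do not meet $\CC_+$. The rest of the spectrum consists of isolated eigenvalues of finite algebraic multiplicity. These are the resonances of $H$ in $\CC\setminus\Sigma_\gamma$.

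\begin{thm}\label{thm-1}
Suppose Assumption~\ref{asm-1} and let $0<\gamma<\arctan c_0$. Let $\Omega$ be a bounded connected open set which meets $\CC_+$ and whose closure is disjoint from $\Sigma_\gamma$. Then the resolvent of $H_h$ continues to $\Omega$ for all small $h>0$, and
\[
\lim_{h\to0}\Res(H_h)=\Res(H)\quad\text{in $\Omega$, with multiplicities.}
\]
\end{thm}

The limit has the following meaning. Take $z\in\Omega$ and a small disc around $z$. Once $h$ is small, the total multiplicity of $\Res(H_h)$ in the disc equals the multiplicity of $z$ for $H$, which may be zero.

\begin{remark}
Every point outside $\Sigma_\gamma$ lies in such an $\Omega$, since it can be joined to $\CC_+$ by a segment of direction $e^{-2i\gamma}$. For $d=3$ the Coulomb potential satisfies Assumption~\ref{asm-1} with $c_0=\mu=\nu=1$. So Theorem~\ref{thm-1} covers all atoms and ions, and all molecules with moving nuclei, for every $\gamma<\pi/4$.
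\end{remark}

\subsection{Exponentially decaying potentials}

\begin{asm}\label{asm-2}
Each pair potential is a sum $V_{ij}=V^{(1)}_{ij}+V^{(2)}_{ij}$ of real functions as follows.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $V^{(1)}_{ij}$ is smooth on $\RR^d$. For some $R_0,\mu>0$ and $0<c_0\le1$ it extends analytically to $\{x+iy\mid|x|>R_0,\ |y|<c_0|x|\}$, where it is $O(|x|^{-\mu})$.
\item $e^{\delta|x|}V^{(2)}_{ij}\in L^p(\RR^d)$ for some $\delta>0$ and some finite $p\ge2$ with $p>d/2$.
\end{enumerate}
\end{asm}

Now $V_{ij,h}(x)$ is defined as $V^{(1)}_{ij}(x)$ plus the mean of $V^{(2)}_{ij}$ over the cube of side $h$ centered at $x$. Let $\mathcal T$ be the set of thresholds of $H$, that is, the eigenvalues of the internal Hamiltonians of the decompositions into at least two clusters, together with $0$. It is closed and countable \cite{PSS,FH}.

\begin{thm}\label{thm-2}
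Suppose Assumption~\ref{asm-2}. Every $\lambda_0\in\RR\setminus\mathcal T$ is the center of an open disc $\Omega$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The resolvent of $H$ continues to $\Omega$, with poles of finite multiplicity.
\item The resolvent of $H_h$ continues to $\Omega$ for all small $h>0$, and $\lim_{h\to0}\Res(H_h)=\Res(H)$ in $\Omega$, with multiplicities.
\end{enumerate}
\end{thm}

\begin{remark}
Assumption~\ref{asm-2} contains both classes of potentials in \cite{KN}, and it covers molecules with clamped nuclei. Unlike Theorem~\ref{thm-1}, Theorem~\ref{thm-2} gives no explicit depth for the continuation. Neither theorem gives a rate of convergence.
\end{remark}

\begin{remark}
All our constructions commute with the permutations of particles $1,\dots,N$ that preserve $H$ and $H_h$. Both theorems therefore hold in each symmetry sector, and in particular for electrons obeying the Pauli principle.
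\end{remark}

For a single particle in a potential, the continuum limit of resonances was established by Kameoka and Nakamura \cite{KN}, building on the norm resolvent convergence of Nakamura and Tadano \cite{NT}; see also Isozaki and Jensen \cite{IJ}. They use the momentum space distortion $\xi\mapsto\xi+\theta v(\xi)$ of Cycon \cite{C}, Sigal \cite{S} and Nakamura \cite{N}. That method does not extend particle by particle. A pair interaction conserves $\xi_i+\xi_j$, and the distortion respects this only if $v$ is affine. But $v$ must be periodic on a lattice, and it must be bounded for a potential that merely decays exponentially. The same obstruction is familiar in the Mourre theory of dispersive systems; see G\'erard \cite{G1} and Breeling and Soffer \cite{BS}. To our knowledge, no meromorphic continuation was available for lattice systems of arbitrarily many interacting particles.

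In the continuum, many-body resonances are defined for dilation analytic potentials \cite{AC,BC}, for clamped nuclei (Simon \cite{Si}, Hunziker \cite{Hu}), and for pair potentials analytic outside a compact set (G\'erard \cite{G2}). Continuations of scattering amplitudes were obtained by Hagedorn \cite{Ha} for up to four particles, and by Balslev \cite{B} and Derezi\'nski \cite{D} below the three-cluster threshold. Part (1) of Theorem~\ref{thm-2} restricts neither $N$ nor the non-threshold energy, and requires no analyticity of $V^{(2)}_{ij}$. It appears to be new independently of any discretization.

Our method is to sort the particles along each coordinate axis and to distort the \emph{gaps} between consecutive particles. A pair potential depends only on the gaps that separate the pair, so distant particles cause no loss. In this respect the construction resembles Graf's vector field \cite{Gr}. The main estimate, Lemma~\ref{lem-shift}, shows that lattice translations remain well behaved although they reorder the particles. The classical Laguerre transform then turns the distortion exactly into the dilation group, so that convergence has to be proved only for real $\theta$. For Theorem~\ref{thm-2} we distort a coarse lattice of cells and use the known principle that a Mourre estimate pushes the essential spectrum off the real axis; see Engelmann, M\o ller and Rasmussen \cite{EMR}.

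Section~2 constructs the distortion. Theorem~\ref{thm-1} is proved in Section~3 and Theorem~\ref{thm-2} in Section~4.

\section{Complex distortion in the gap variables}

Let $B$ be a bounded operator between Hilbert spaces that carry unitary groups $U_\theta$, $\theta\in\RR$, and put $B(\theta)=U_\theta BU_{-\theta}$. If $B(\theta)$ extends holomorphically to the strip $|\IM\theta|<\vt$, we let $\tn B$ be the supremum of $\|B(\theta)\|$ over the strip. Otherwise $\tn B=\infty$. This norm is submultiplicative for products and tensor products, and $\tn{B^*}=\tn B$. By Montel's theorem it is lower semicontinuous under weak limits, so it can be estimated under sums and integrals. The three lines theorem gives
\begin{equation}\label{vitali}
\begin{gathered}
\sup_h\tn{B_h}<\infty\ \text{ and }\ \|B_h-B\|\to0\\
\Longrightarrow\quad\|B_h(\theta)-B(\theta)\|\to0\ \text{ locally uniformly in the strip.}
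\end{gathered}
\end{equation}

We fix angles such that
\begin{equation}\label{angles}
0<\vt<\pi/2-\vp<\vt'<\arctan c_0 .
\end{equation}
In particular $\vp>\pi/4$. Implicit constants may depend on these angles. We write
\[
\ve_\rho=1-|\rho|,\qquad Z=\{\rho\in\CC\mid|\rho|<1,\ |1-\rho|\cos\vp\le\ve_\rho\}.
\]
The set $Z$ contains $[0,1)$ and a neighborhood of $0$. It also contains $e^{-\omega}$ for $\omega\ne0$, $|\arg\omega|\le\vp$, because $|1-e^{-\omega}|\le|\omega|\int_0^1e^{-s\RE\omega}ds$.

\subsection{Distortion of one gap}

Let $\NN=\{1,2,\dots\}$ and $\kk=\ell^2(\NN)$, and let $S$ be the shift with adjoint $S^*u(g)=u(g+1)$. We identify $\kk$ with the Hardy space of the unit disc $\DD$ by $f(w)=\sum_gu(g)w^{g-1}$, and define
\[
U_\theta f=(\psi_\theta')^{1/2}f\circ\psi_\theta,\qquad
\psi_\theta(w)=\frac{w\cosh(\theta/2)+\sinh(\theta/2)}{w\sinh(\theta/2)+\cosh(\theta/2)}.
\]
For real $\theta$ this is a unitary group. Its generator $A=\partial_\theta U_\theta|_{\theta=0}$ satisfies
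\begin{equation}\label{generator}
Au(g)=\tfrac12\bigl(g\,u(g+1)-(g-1)u(g-1)\bigr)\quad\text{if }gu\in\kk .
\end{equation}
For $|\IM\theta|<\pi/2$, $\psi_\theta$ maps $\DD$ onto the disc $\DD_\theta$ with center $i\tan\IM\theta$ and radius $\sec\IM\theta$. Note that $\pm1\in\partial\DD_\theta$. The operator $U_\theta$ is unitary from the Hardy space of $\DD_\theta$, taken with arc length, onto $\kk$. Polynomials are dense in that Hardy space. Hence finitely supported $u$ are analytic vectors in this strip, and their images $U_\theta u$ are dense in $\kk$.

We shall need the operators $m_\rho:\kk\to\kk$, $e_\rho:\kk\to\CC$ and $c_\rho:\kk\otimes\kk\to\kk$ given by
\begin{gather*}
m_\rho u(g)=\rho^{g-1}u(g),\qquad e_\rho u=\sum_g\rho^gu(g),\\
c_\rho u(g)=\sum_{g'+g''=g}\rho^{g'}u(g',g'').
\end{gather*}
The group acts trivially on $\CC$ and by $U_\theta\otimes U_\theta$ on $\kk\otimes\kk$.

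\begin{lemma}\label{lem-gap}
Uniformly for $\rho,r\in Z$,
\begin{gather*}
\tn{m_\rho}\lesssim1,\qquad\tn{e_\rho}+\tn{c_\rho}\lesssim\ve_\rho^{-1/2},\qquad
\tn{m_\rho(1-rS^*)^{-1}}\lesssim(\ve_\rho\ve_r)^{-1/2},\\
\tn{(1-\rho S^*)^{-1}}+\tn{(1-\rho S^*\otimes S)^{-1}}\lesssim\ve_\rho^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $|\IM\theta|<\vt$. Comparing centers and radii, we find
\begin{equation}\label{dist}
\mathrm{dist}(\rho\overline{\DD_\theta},\CC\setminus\DD_\theta)\ge\ve_\rho-|1-\rho|\sin\vt
\ge\Bigl(1-\frac{\sin\vt}{\cos\vp}\Bigr)\ve_\rho .
\end{equation}
In the order of the statement, the six operators send $f$ to
\begin{gather*}
f(\rho w),\qquad\rho f(\rho),\qquad\rho wf(\rho w,w),\qquad
\frac1{2\pi i}\int_{\partial\DD_\theta}\frac{w'f(w')\,dw'}{(w'-\rho w)(w'-r)},\\
\frac{wf(w)-\rho f(\rho)}{w-\rho},\qquad
\frac{wf(w,w')-\rho w'f(\rho w',w')}{w-\rho w'} .
\end{gather*}
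We estimate these expressions in the Hardy norms of $\DD_\theta$.

The map $w\mapsto\rho w$ sends $\DD_\theta$ into itself and fixes $0$. By Littlewood's subordination principle, the first operator is a contraction for the harmonic measure at $0$, which is uniformly comparable to arc length.

If $\zeta\in\DD_\theta$ has distance $\ve$ from the boundary, then
\[
\int_{\partial\DD_\theta}|w-\zeta|^{-2}|dw|\lesssim\ve^{-1},\qquad|f(\zeta)|\lesssim\ve^{-1/2}\|f\|.
\]
By \eqref{dist} we may use this with $\ve\gtrsim\ve_\rho$ at $\zeta=\rho$, and at $\zeta=\rho w'$ for each fixed $w'\in\partial\DD_\theta$. This gives the second, third, fifth and sixth bounds. For the fourth we take the Hilbert--Schmidt norm. Integration in $w$ gives $O(\ve_\rho^{-1})$, and then integration in $w'$ gives $O(\ve_r^{-1})$.

Thus $U_\theta BU_\theta^{-1}$ obeys the stated bound for each of the six operators $B$. The formulas show that $(U_\theta BU_\theta^{-1}f)(w)$ is holomorphic in $\theta$ for each polynomial $f$ and each interior point $w$. Together with the uniform bound, this implies holomorphy in norm.
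\end{proof}

\subsection{Distortion of many particles}

Let first $d=1$. We view $n\in\ZZ^N$ as a configuration $(n_0,\dots,n_N)$ modulo common translations. It determines an ordered partition $F$ of $\{0,\dots,N\}$, whose blocks are the sets of particles on the occupied sites, read from left to right. We call $F$ a \emph{face}. If $F$ has $k(F)+1$ blocks, the configurations in $F$ are parametrized by the gaps $g_1,\dots,g_{k(F)}\in\NN$ between consecutive occupied sites. Therefore
\[
\ell^2(\ZZ^N)=\bigoplus_F\kk^{\otimes k(F)},
\]
and we let $U_\theta$ act on every factor $\kk$.

Let $\tau_j$ be the operator on $\ell^2(\ZZ^N)$ that replaces $n_j$ by $n_j+1$, for $0\le j\le N$. Let $\Gamma$ be the boundary of the sector $|\arg(z-\frac12)|<\vt'$.

\begin{lemma}\label{lem-shift}
Let $\rho\in Z$ and $z\in\Gamma$, and let $Y=\pm(n_j-n_i)$ with $i<j$. Then
\begin{gather}
\tn{(1-\rho\tau_j^{\pm1})^{-1}}\lesssim\ve_\rho^{-1},\qquad\tn{\tau_j^{\pm1}}\lesssim1\qquad(0\le j\le N),\label{shift}\\
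\tn{1_{Y\ge1}\rho^{Y-1}}\lesssim1,\qquad\tn{1_{Y\ge1}(Y-z)^{-1}}\lesssim|z|^{-1}.\label{position}
\end{gather}
\end{lemma}

\begin{proof}
There are finitely many faces, so it suffices to bound the matrix elements between them. The operator $B=\sum_{l\ge1}\rho^l\tau_j^l$ moves only particle $j$. Fix the face of the other particles. They divide the line into regions: occupied sites, finite gaps, and two half-lines. A face of the whole system is specified by the region containing particle $j$. In a finite gap this particle splits $g$ as $g'+g''$, with $g'$ on its left. In a half-line it creates one new gap.

In the formula $Bu(n)=\sum_l\rho^lu(\dots,n_j+l,\dots)$, call the region of $n_j$ the target and the region of $n_j+l$ the source. Suppose first that they coincide. For a site, a finite gap, the right half-line and the left half-line, the matrix element is respectively
\[
0,\quad(1-\rho S^*\otimes S)^{-1}-1,\quad(1-\rho S^*)^{-1}-1,\quad(1-\rho S)^{-1}-1,
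\]
tensored with the identity in the other gaps.

Otherwise the source lies to the right of the target. Then $l$ is the sum of three lengths: the part of the target to the right of $n_j$, the gaps between the two regions, and the part of the source to the left of $n_j+l$. So the matrix element is a tensor product of the following factors:
\begin{itemize}
\item $c_\rho$, $e_\rho$ or $1$, according as the source is a finite gap, a half-line or a site;
\item $c_{\bar\rho}^*$ (with $g'$ and $g''$ exchanged), $e_{\bar\rho}^*$ or $1$, likewise for the target;
\item $\rho m_\rho$ for each gap in between, and the identity for the remaining gaps.
\end{itemize}
In all cases Lemma~\ref{lem-gap} bounds the matrix element by $C\ve_\rho^{-1}$. Cauchy's formula at $\rho=0$ then bounds $\tau_j$. The estimates for $\tau_j^{-1}$ follow by taking adjoints.

On a face where $Y\ge1$, $Y$ is a sum of $l\ge1$ gaps, and $\rho^{Y-1}=\rho^{l-1}m_\rho^{\otimes l}$. This proves the first part of \eqref{position}. For $z\in\Gamma$ with $\pm\IM z\ge0$,
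\begin{equation}\label{laplace}
1_{Y\ge1}(Y-z)^{-1}=\int_0^{e^{\pm i\vp}\infty}e^{\omega(z-1)}\,1_{Y\ge1}e^{-\omega(Y-1)}\,d\omega .
\end{equation}
Here $|e^{\omega(z-1)}|\le e^{-c|\omega||z|}$, because $\vp+\vt'>\pi/2$. This proves the second part.
\end{proof}

For general $d$ we take the tensor product of these groups on $\ell^2(\ZZ^{dN})=\ell^2(\ZZ^N)^{\otimes d}$. A face is now a $d$-tuple of ordered partitions, $k(F)$ is the total number of gaps, and the translations are denoted by $\tau_{j\alpha}$.

Finally we introduce \emph{cells} of side $a$. On $h\ZZ^{dN}$ we require $a=mh$ with $m\in\NN$, and on $\RR^{dN}$ any $a>0$ is allowed. We write $x=an+y$ with $n\in\ZZ^{dN}$ and $y\in[0,a)^{dN}$, and we let $U_\theta$ act on the variable $n$ only. Then $t_{j\alpha}(a)=\tau_{j\alpha}$, and $\tn B=\|B\|$ if $B$ acts only on $y$. If $\chi$ is the indicator function of a ball, then $U_\theta\chi$ is bounded and holomorphic in the strip. For each $\theta$ the union of the ranges of these operators is dense.

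\subsection{The kinetic term}

\begin{lemma}\label{lem-kinetic}
Uniformly in $h\ge0$, in the cell side $a$, and in $s>0$, we have $\tn{e^{-sK_{j\alpha}}}\lesssim1$. If $a=h$, then also $\tn{(1-\tau_{j\alpha})e^{-sK_{j\alpha}}}\lesssim hs^{-1/2}$.
\end{lemma}

\begin{proof}
We drop the index $\alpha$. For $j\ge1$ and $0\le r\le a$ we have $t_j(r)=1\otimes B+\tau_j\otimes B'$, with contractions $B,B'$ acting on $y$. Taking adjoints and products, we get $\tn{t_j(r)}\lesssim1$ for all $j\ge0$ and $|r|\le a$.

Let $h>0$, $\lambda\neq0$ and $|\arg\lambda|\le\vp$. Put
\[
\omega=2\,\mathrm{arsinh}(h\lambda/2)=\int_0^1h\lambda(1+r^2h^2\lambda^2/4)^{-1/2}dr,\qquad\rho=e^{-\omega}.
\]
The integral shows that $|\arg\omega|\le\vp$, so $\rho,\rho^m\in Z$. Since $(1-\rho)^2=\rho h^2\lambda^2$,
\[
\lambda^2(K_j+\lambda^2)^{-1}=Q_+Q_-,\qquad Q_\pm=(1-\rho)(1-\rho t_j(\pm h))^{-1}.
\]
Moreover
\[
Q_\pm=(1-\rho)\sum_{l=0}^{m-1}\rho^lt_j(\pm lh)\,(1-\rho^m\tau_j^{\pm1})^{-1}.
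\]
Hence \eqref{shift} gives $\tn{Q_\pm}\lesssim|1-\rho|/\ve_\rho\lesssim1$. For $h=0$ the same factorization and the same bound hold with
\[
Q_\pm=\lambda\int_0^ae^{-\lambda r}t_j(\pm r)\,dr\,(1-e^{-\lambda a}\tau_j^{\pm1})^{-1}.
\]
If $a=h$, then $(1-\tau_j)Q_+=(1-\rho)(1-\tau_jQ_+)$ and $|1-\rho|\le h|\lambda|$.

We have shown that $\tn{(K_j+\zeta)^{-1}}\lesssim|\zeta|^{-1}$ for $|\arg\zeta|\le2\vp$, and that $\tn{(1-\tau_j)(K_j+\zeta)^{-1}}\lesssim h|\zeta|^{-1/2}$ there if $a=h$. Since $2\vp>\pi/2$, the lemma follows by integrating $e^{s\zeta}(K_j+\zeta)^{-1}$ over the boundary of $\{|\arg\zeta|<2\vp,\ |\zeta|>1/s\}$.
\end{proof}

The $K_{j\alpha}$ commute, so $\tn{e^{-sT_h}}\lesssim1$ and $\tn{(T_h+M)^{-1}}\lesssim M^{-1}$. A Neumann series now gives
\begin{equation}\label{neumann}
\int_0^\infty e^{-Ms}\tn{V_he^{-sT_h}}\,ds\le\tfrac12\quad\Longrightarrow\quad\tn{(H_h+M)^{-1}}\lesssim M^{-1}.
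\end{equation}

\section{Continuum limit for dilation analytic potentials}

\subsection{Abstract scheme}

The two lemmas of this subsection apply under either assumption. Let $\cL=L^2(\RR^{dN})\oplus\cL'$ be a Hilbert space, and let $I_h:\ell^2(h\ZZ^{dN})\to\cL$ be isometries. We write $R_h=(H_h+M)^{-1}$ and $R=(H+M)^{-1}$, where $M$ is large.

\begin{lemma}\label{lem-abstract}
Let $\cL$ carry a unitary group preserving both summands, and let $I_h$ intertwine it with a distortion of Section~2. Suppose that
\[
\sup_h\tn{R_h}<\infty,\qquad\|I_hR_hI_h^*-R\oplus0\|\to0 .
\]
Let $|\IM\theta|<\vt$. Let $\Omega$ be a bounded connected open set such that $-M\in\Omega$, $\Omega\cap\CC_+$ is connected, and $1-(z+M)R(\theta)$ is Fredholm for $z\in\overline\Omega$. Then the resolvent of $H_h$ continues to $\Omega$ for small $h$. Its resonances converge to the points $z\in\Omega$ for which $(z+M)^{-1}$ is an eigenvalue of $R(\theta)$, counted with algebraic multiplicity.
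\end{lemma}

\begin{proof}
By \eqref{vitali}, $I_hR_h(\theta)I_h^*\to R(\theta)\oplus0$ in norm. The Fredholm operators form an open set and $\overline\Omega$ is compact. So for small $h$ the operator $1-(z+M)R_h(\theta)$ is Fredholm throughout $\Omega$. It is invertible at $z=-M$, and hence its inverse is meromorphic in $\Omega$. For $z$ near $-M$,
\begin{equation}\label{continuation}
\chi(H_h-z)^{-1}\chi=(U_{\bar\theta}\chi)^*R_h(\theta)\bigl(1-(z+M)R_h(\theta)\bigr)^{-1}U_\theta\chi .
\end{equation}
Indeed this holds for real $\theta$, and the right side is holomorphic in $\theta$. The identity persists on $\Omega\cap\CC_+$ and provides the continuation.

The residue of $R_h(\theta)(1-(z+M)R_h(\theta))^{-1}$ at $z_0$ is minus the Riesz projection of $R_h(\theta)$ at $(z_0+M)^{-1}$. The ranges of the operators $U_\theta\chi$ have dense union, and so do those of $U_{\bar\theta}\chi$. Thus the multiplicity of $z_0$ as a resonance is the rank of this projection. Finally, the Riesz projections associated with a fixed small circle converge in norm, so their ranks eventually equal the rank of the limit.
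\end{proof}

We next give a criterion for the convergence required above. Put $\|u\|_1^2=(u,(T_h+1)u)$. We regard functions on $\RR^{dN}$ as elements of $\cL$. In the following conditions $o(1)$ refers to $h\to0$ and is uniform in $u$ and $v$.
\begin{itemize}
\item[(a)] There is $q$ such that for each $v\in H^q$ one can find $u$ with $\|I_hu-v\|+\|I_hT_hu-Tv\|\le o(1)\|v\|_{H^q}$.
\item[(b)] For each $u$ one can find $v$ with $\|v\|_{H^{1/4}}\lesssim\|u\|_1$ and $\|I_hu-v\|\le o(1)\|u\|_1$.
\item[(c)] For each $W=W(x_j-x_i)$ with $W\in C_0(\RR^d)$, we have $\|I_hWI_h^*v-Wv\|\le o(1)\|v\|_{H^1}$.
\end{itemize}
Here $C_0$ denotes the continuous functions vanishing at infinity.

\begin{lemma}\label{lem-real}
Conditions {\rm(a)--(c)} imply $\|I_hR_hI_h^*-R\oplus0\|\to0$ for large $M$. If $V=V_h=0$, this holds for every $M>0$.
\end{lemma}

\begin{proof}
Let $G_h=I_h(T_h+M)^{-1}I_h^*$, $G=(T+M)^{-1}\oplus0$ and $\Pi_E=1_{[0,E]}(T)\oplus0$. By (a), $\|G_h(T+M)v-v\|\le o(1)\|v\|_{H^q}$, and so $\|(G_h-G)\Pi_E\|\to0$ for fixed $E$. By (b), $\limsup_h\|(1-\Pi_E)G_h\|\lesssim E^{-1/8}$. Since $G_h$ is self-adjoint, it follows that $G_h\to G$ in norm.

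The H\"older and Hausdorff--Young inequalities give
\begin{equation}\label{fg}
\|f(x)g(D)\|\lesssim\|f\|_{L^p}\|g\|_{L^p},\qquad p\ge2,
\end{equation}
on $\RR^d$ and uniformly on $h\ZZ^d$. On the lattice $g$ is a function on the Brillouin zone. Applying this in the variable $x_j$, we obtain for $p\ge2$, $p>d/2$ and $h\ge0$
\[
\|W(x_j-x_i)(T_h+M)^{-1}\|\lesssim M^{d/(2p)-1}\|W\|_{L^p}.
\]
For a suitable such $p$ and every $\ve>0$ there is $W\in C_0$ with
\[
\|V_{ij}-W\|_{L^p}+\limsup_{h\to0}\|V_{ij,h}-W\|_{\ell^p}<\ve .
\]
Under Assumption~\ref{asm-1}, take $p<d/\nu$ and cut off $V_{ij}$ near $0$. Under Assumption~\ref{asm-2}, approximate $V^{(2)}_{ij}$ in $L^p$ by continuous functions of compact support. Together with (c), this shows that
\[
I_hV_h(T_h+M)^{-1}I_h^*\to V(T+M)^{-1}\oplus0
\]
in norm, and that these operators have norm at most $1/2$ for large $M$ and small $h$. The Neumann series for $R_h$ finishes the proof.
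\end{proof}

\subsection{Embedding operator}

For the rest of this section the cell side is $a=h$. We give $\kk$ the norm $(h\sum|u(g)|^2)^{1/2}$. Let $\partial$ be the derivative on $L^2(\RR_+)$ with domain $H^1(\RR_+)$, and put
\[
\cC=(1+h\partial/2)(1-h\partial/2)^{-1},\qquad\rho_t=\frac{1-ht/2}{1+ht/2}.
\]
For $t>0$, the vectors $(1+ht/2)^{-1}\rho_t^{g-1}\in\kk$ and $e^{-tx}\in L^2(\RR_+)$ form total families with the same inner products $(t+t')^{-1}$. The correspondence therefore extends to a unitary $\Lambda:\kk\to L^2(\RR_+)$, which is the Laguerre transform. Testing on these vectors, one checks
\begin{equation}\label{laguerre}
\begin{gathered}
\Lambda U_\theta\Lambda^{-1}f(x)=e^{\theta/2}f(e^\theta x),\qquad\Lambda S^*\Lambda^{-1}=\cC,\\
\bigl(\Lambda^{-1}(1+h\partial/2)f\bigr)(g)=(\cC^gf)(0)\quad\text{for }f\in H^1(\RR_+).
\end{gathered}
\end{equation}

Each face $F$ defines a cone in $\RR^{dN}$, which the gaps identify with $\RR_+^{k(F)}$. We call $F$ a \emph{chamber} if $k(F)=dN$. The chambers tile $\RR^{dN}$ up to a null set, and their gap coordinates preserve volume. Hence
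\[
\cL:=\bigoplus_FL^2(\RR_+^{k(F)})=L^2(\RR^{dN})\oplus\cL',
\]
where $\cL'$ comes from the other faces. We define a unitary $L_h:\ell^2(h\ZZ^{dN})\to\cL$ by
\[
(L_hu)|_F=h^{(dN-k(F))/2}\Lambda^{\otimes k(F)}(u|_F).
\]
By \eqref{laguerre}, $L_h$ intertwines $U_\theta$ with the group of dilations on $\cL$.

\begin{lemma}\label{lem-embedding}
The operators $L_h$ satisfy {\rm(a)--(c)}.
\end{lemma}

\begin{proof}
(a) Put $\xi_0=-\sum_{j\ge1}\xi_j$. For $B\subset\{0,\dots,N\}$ let $\cC_{\alpha,B}$ be the Fourier multiplier on $\RR^{dN}$ with the unimodular symbol
\begin{equation}\label{cayley}
\frac{1+ih\xi_{B}/2}{1-ih\xi_{B}/2}=e^{ih\xi_{B}}+O(h^3|\xi|^3),\qquad\xi_B=\sum_{l\in B}\xi_{l\alpha}.
\end{equation}
It is the identity if $B$ is empty or contains all particles. For $v\in H^q$ with $q$ large, define
\[
P_hv(hn)=\Bigl(\prod_{\alpha=1}^d\prod_{r\in\ZZ}\cC_{\alpha,\{l\,\mid\,n_{l\alpha}\ge r\}}\,v\Bigr)(0).
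\]
On a face $F$ this equals $(\prod_k\cC_k^{g_k}v)(0)$, where $\cC_k$ is the operator $\cC$ in the $k$-th gap variable. Note that $(1-h\partial_k/2)^{-1}$ averages over larger values of that gap, so it commutes with restriction to the cone of $F$. By \eqref{laguerre},
\[
(L_hP_hv)|_F=h^{(dN-k(F))/2}\Bigl(\prod_k(1+h\partial_k/2)v\Bigr)\Big|_F .
\]
The trace theorem now gives
\begin{equation}\label{sampling}
\|L_hP_hv-v\|\lesssim h^{1/2}\|v\|_{H^{2dN}}.
\end{equation}

Changing $n_{j\alpha}$ by $\pm1$ changes just one factor in the definition of $P_hv$. Put $B=\{l\mid n_{l\alpha}>n_{j\alpha}\}$ and $B'=\{l\mid n_{l\alpha}\ge n_{j\alpha}\}$. These sets are constant on $F$, and on $F$ we have
\[
K_{j\alpha}P_hv=P_h\,h^{-2}\bigl(2-\cC_{\alpha,B\cup\{j\}}\cC_{\alpha,B}^{-1}-\cC_{\alpha,B'\setminus\{j\}}\cC_{\alpha,B'}^{-1}\bigr)v .
\]
By \eqref{cayley}, the multiplier on the right has symbol $\xi_{j\alpha}^2+O(h|\xi|^3)$. Applying \eqref{sampling} on each face, we obtain (a) with $u=P_hv$ and $q=2dN+3$.

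(b) The faces that are not chambers lie in the sets $\{n_{i\alpha}=n_{j\alpha}\}$. By the one-dimensional discrete Sobolev inequality, the norm of $u$ on these sets is $O(h^{1/2})\|u\|_1$. Let $F$ be a chamber and $f=(L_hu)|_F$. Let the $k$-th gap be in direction $\alpha$, and let $B$ be the set of particles to its right. Then
\begin{equation}\label{gapshift}
S_k^*1_F=1_F\tau_B,\qquad\tau_B=\prod_{l\in B}\tau_{l\alpha}.
\end{equation}
This identity holds on every face. It implies $\|(\cC_k-1)f\|\lesssim h\|u\|_1$. Put $v=\prod_k\frac12(1+\cC_k)f$ on $F$. The $\cC_k$ are commuting contractions, and $\frac12\partial_k(1+\cC_k)=h^{-1}(\cC_k-1)$. Hence $\|v-f\|\lesssim h\|u\|_1$ and $\|v\|_{H^1(F)}\lesssim\|u\|_1$. Extension by zero maps $H^1(F)$ boundedly into $H^{1/4}(\RR^{dN})$, and (b) follows by summing over chambers.

(c) We may work in one chamber, where $x_j-x_i$ stays in a fixed orthant. By the Stone--Weierstrass theorem it suffices to treat $W(x)=\exp(-\sum_\alpha t_\alpha|x_\alpha|)$ with $t_\alpha>0$. This is a product of exponentials of gaps. Put $W_h=\Lambda e^{-thg}\Lambda^{-1}$. After telescoping the product, it remains to prove on $L^2(\RR_+)$ that
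\begin{equation}\label{onegap}
\|(W_h-e^{-tx})(1-\partial)^{-1}\|\to0\qquad(t>0).
\end{equation}
The contractions $W_h$ converge strongly to $e^{-tx}$, as one sees by applying them to exponentials. Also
\[
G_h:=h(1-\rho_1\cC)^{-1}=(1+h/2)(1-h\partial/2)(1-\partial)^{-1}\to(1-\partial)^{-1}
\]
in norm. Computing the Hilbert--Schmidt norm in $\kk$, we find
\[
\|W_hG_h\|_{\mathrm{HS}}^2=\frac{h^2}{(e^{2th}-1)(1-\rho_1^2)}\to\frac1{4t}=\|e^{-tx}(1-\partial)^{-1}\|_{\mathrm{HS}}^2 .
\]
Strong convergence together with convergence of the Hilbert--Schmidt norms implies convergence in that norm. This proves \eqref{onegap}.
\end{proof}

\subsection{The potential term}

\begin{lemma}\label{lem-potential}
Under Assumption~\ref{asm-1}, $\tn{V_he^{-sT_h}}\lesssim s^{-\mu/2}+s^{-\nu/2}$ uniformly for $s>0$ and $0<h<1$.
\end{lemma}

\begin{proof}
We begin with a single coordinate direction and write $T_h^1$ for its kinetic energy. Let $Y=\pm(n_j-n_i)$, $\eta=\min\{1,hs^{-1/2}\}$ and $r=1-\eta\in Z$. On a face $F$ with $Y\ge1$, choose a gap $k$ between particles $i$ and $j$. By \eqref{gapshift},
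\[
1_F=(1-rS_k^*)^{-1}1_F(1-r\tau_B).
\]
The operator $\tau_B$ is a product of operators $\tau_l^{\pm1}$ with $l\ge1$. So Lemma~\ref{lem-kinetic} and \eqref{shift} give $\tn{(1-r\tau_B)e^{-sT^1_h}}\lesssim\eta$. Using the bound for $m_\rho(1-rS^*)^{-1}$ in the $k$-th gap, we obtain
\[
\tn{1_{Y\ge1}\rho^{Y-1}e^{-sT^1_h}}\lesssim(\eta/\ve_\rho)^{1/2},\qquad\rho\in Z.
\]
Taking $\rho=0$ and conjugating by $\tau_j^{\pm1}$, we get
\begin{equation}\label{hardy0}
\tn{1_{Y=0}\,e^{-sT^1_h}}\lesssim\min\{1,hs^{-1/2}\}^{1/2}.
\end{equation}
In \eqref{laplace} we have $\ve_{e^{-\omega}}\gtrsim\min\{1,|\omega|\}$, and $|z|\ge1/2$ on $\Gamma$. Combining with \eqref{position}, we get
\begin{equation}\label{hardy1}
\tn{1_{Y\ge1}(Y-z)^{-1}e^{-sT^1_h}}\lesssim|z|^{-1}\min\{1,h|z|s^{-1/2}\}^{1/2},\qquad z\in\Gamma .
\end{equation}

For general $d$, split $V_{ij,h}$ according to the signs $\sigma_\alpha\in\{0,\pm1\}$ of $n_{j\alpha}-n_{i\alpha}$. If $\sigma\ne0$, represent $V_{ij}(h\sigma_1z_1,\dots,h\sigma_dz_d)$ by Cauchy's formula over $\Gamma$ in each variable with $\sigma_\alpha\ne0$. This is allowed because $\tan\vt'<c_0$. With the convention $z_\alpha=1$ when $\sigma_\alpha=0$, the function is bounded on the contour by
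\[
C\sum_{\kappa\in\{\mu,\nu\}}\prod_{\alpha=1}^d(h|z_\alpha|)^{-\kappa/d}.
\]
The same bound holds for $V_{ij,h}(0)$, which corresponds to $\sigma=0$. Since $e^{-sT_h}=(e^{-sT_h^1})^{\otimes d}$, we can apply \eqref{hardy0} or \eqref{hardy1} in each direction separately. As $0<\kappa/d<1/2$, each direction contributes
\[
\int_\Gamma(h|z|)^{-\kappa/d}\min\{1,h|z|s^{-1/2}\}^{1/2}\frac{|dz|}{|z|}\lesssim s^{-\kappa/(2d)}
\]
or $h^{-\kappa/d}\min\{1,hs^{-1/2}\}^{1/2}\le s^{-\kappa/(2d)}$. The product over $\alpha$ is $O(s^{-\kappa/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Choose the angles \eqref{angles} with $\vt>\gamma$. Since $\nu<2$, Lemma~\ref{lem-potential} and \eqref{neumann} give $\sup_h\tn{R_h}<\infty$ for large $M$. Lemmas~\ref{lem-real} and~\ref{lem-embedding} give $L_hR_hL_h^*\to R\oplus0$ in norm. The group on $L^2(\RR^{dN})\subset\cL$ is the dilation group. Hence $R(\theta)=(H(\theta)+M)^{-1}$ in the strip if $M$ is large. The operator $1-(z+M)R(i\gamma)=(H(i\gamma)-z)R(i\gamma)$ is therefore Fredholm for $z\notin\Sigma_\gamma$.

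The closed set $\Sigma_\gamma$ avoids $\CC_+\cup\{-M\}$. So we can enlarge $\Omega$, by a disc around $-M$ and a subset of $\CC_+$, until it meets the requirements of Lemma~\ref{lem-abstract}. That lemma, with $\theta=i\gamma$, proves the theorem.
\end{proof}

\section{Continuum limit for exponentially decaying potentials}

We now work under Assumption~\ref{asm-2}. The cell side will stay bounded away from zero as $h\to0$.

\subsection{The potential term}

\begin{lemma}\label{lem-exp}
Fix $a>0$. The angles \eqref{angles} can be chosen so that, for large $M$, $\tn{R_h}$ is bounded uniformly for $0\le h\le a$ and for cell sides $b\in[a,2a]$.
\end{lemma}

\begin{proof}
Take $\ve>0$ with $\ve\sqrt d<\delta a$. Choose $\vp$ so close to $\pi/2$ that $Z$ contains the circle $|\rho|=e^{-\ve}$, and then choose $\vt$ and $\vt'$. Cauchy's formula on this circle and \eqref{position} give
\begin{equation}\label{projection}
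\tn{1_{n_j-n_i=k}}\lesssim e^{\ve\sqrt d|k|},\qquad k\in\ZZ^d .
\end{equation}
For a vanishing component of $k$ we use $1_{Y=0}=1-1_{Y\ge1}-1_{Y\le-1}$.

Consider first $V^{(1)}_{ij}$. For fixed $y$ it is a function $V^{(1)}_{ij}(bk+y_j-y_i)$ of $k=n_j-n_i$. Fix an integer $l$ with $a(l-1)>R_0$. We split $\ZZ^d$ into finitely many sets, by requiring each $k_\alpha$ either to have a given value in $[-l,l]$ or to satisfy $\pm k_\alpha>l$. A set consisting of one point is handled by \eqref{projection}. On any other set, write $k_\alpha=\pm(l+z_\alpha)$ for the unbounded components and use Cauchy's formula over $\Gamma$ in these $z_\alpha$. The argument of $V^{(1)}_{ij}$ stays in the domain of analyticity, and the function is $O(\prod|z_\alpha|^{-\mu/d})$. Conjugating \eqref{position} by $\tau_{j\alpha}^{\pm l}$, we see that the integral converges in $\tn{\cdot}$, uniformly in $y$. Thus $\tn{V^{(1)}_{ij}}\lesssim1$.

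Let $W$ denote $V_{ij}^{(2)}$ if $h=0$, and its discretization if $h>0$. By Jensen's inequality, $\|e^{\delta|x|}W\|_{L^p}\lesssim1$ uniformly in $h$. Put $K_j=\sum_\alpha K_{j\alpha}$ and decompose
\[
W(x_j-x_i)=\sum_{k\in\ZZ^d}1_{n_j-n_i=k}\otimes W_k,\qquad
e^{-s\beta_jK_j}=\sum_{l\in\ZZ^d}\tau_j^l\otimes G_l .
\]
Here $W_k=W(bk+y_j-y_i)$, $\tau_j^l=\prod_\alpha\tau_{j\alpha}^{l_\alpha}$, and $G_l$ is the block of the heat kernel between the cells $0$ and $l$.

For bounded $\eta\in\RR^d$, the symbol of $K_j$ satisfies $\RE K_j(\xi+i\eta)\ge c|\xi|^2-C$ on the Brillouin zone, or on $\RR^d$ if $h=0$. Conjugate the heat operator by $e^{\eta\cdot x_j}$ with $\eta$ parallel to $l$, and apply \eqref{fg}. For every $Q>0$ this gives
\[
\|W_kG_l\|\le C_Q\,e^{-Q|l|}e^{-\delta a|k|}e^{C_Qs}s^{-d/(2p)} .
\]
By \eqref{shift}, $\tn{\tau_j^l}\le C^{|l|}$. We take $Q$ large and sum over $k$ and $l$, using \eqref{projection}. The other factors of $e^{-sT_h}$ are bounded by Lemma~\ref{lem-kinetic}. Altogether
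\[
\tn{V_he^{-sT_h}}\lesssim1+e^{Cs}s^{-d/(2p)} .
\]
Since $p>d/2$, \eqref{neumann} applies.
\end{proof}

\subsection{Embedding operator}

Let $h'$ depend on $h$ in such a way that $h'/h\to1$. We define an isometry $J_h:\ell^2(h\ZZ^{dN})\to L^2(\RR^{dN})$ by
\[
J_hu(x)=(h/h')^{dN/2}u(hk)\quad\text{for }x\in h'(k+[0,1)^{dN}).
\]

\begin{lemma}\label{lem-step}
The operators $J_h$ satisfy {\rm(a)--(c)} with $\cL'=0$.
\end{lemma}

\begin{proof}
The operator $J_hJ_h^*$ averages over mesh cubes, so $\|J_hJ_h^*v-v\|\lesssim h\|v\|_{H^1}$. Regard $T_{h'}$ as a difference operator on $L^2(\RR^{dN})$. Then $T_hJ_h^*=(h'/h)^2J_h^*T_{h'}$, which gives (a) with $u=J_h^*v$. For (b), let $v$ be the convolution of $J_hu$ with the normalized indicator function of a mesh cube. Then $\|v\|_{H^1}\lesssim\|u\|_1$ and $\|v-J_hu\|\lesssim h\|u\|_1$. For (c), note that $J_hW=\widetilde W_hJ_h$, where the step functions $\widetilde W_h$ converge uniformly to $W(x_j-x_i)$.
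\end{proof}

\subsection{The Mourre estimate}

In this subsection $h=0$ and the cell side is $a\le1$. Let $A_a$ be the skew-adjoint generator of $U_\theta$ on $L^2(\RR^{dN})$. On each face it is the sum, over the gaps $k$, of copies $A^{(k)}$ of \eqref{generator}. Its domain contains $\langle x\rangle^{-1}L^2$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. For $B=T$, $V$ or $H$ we define the commutator form
\[
B'_a(u,v)=-(A_au,Bv)-(Bu,A_av),\qquad u,v\in\langle x\rangle^{-1}H^2 .
\]
The resolvent $R$ maps $\langle x\rangle^{-1}L^2$ onto $\langle x\rangle^{-1}H^2$, and $R(\theta)$ is holomorphic near $0$ by Lemma~\ref{lem-exp}. Differentiating $(f,R(\theta)g)$ for $f,g\in\langle x\rangle^{-1}L^2$, we find
\begin{equation}\label{derivative}
\dot R:=\partial_\theta R(\theta)|_{\theta=0}=-RH_a'R .
\end{equation}
The same holds with $T$ in place of $H$. In particular, these forms extend to bounded operators from $H^2$ to $H^{-2}$.

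\begin{lemma}\label{lem-commutator}
As $a\to0$, $H_a'\to-2T+x\cdot\nabla V$ in the norm of bounded operators from $H^2$ to $H^{-2}$.
\end{lemma}

\begin{proof}
We start with $T$ and put $G=(T+1)^{-1}$. After rescaling the cell we have
\[
L^2(\RR^{dN})=\ell^2(a\ZZ^{dN})\otimes L^2([0,1)^{dN}).
\]
Let $\Pi$ be the projection onto the constants in the second factor. Lemmas~\ref{lem-real} and~\ref{lem-step}, with $h=h'=a$, say that $\|G-(T_a+1)^{-1}\otimes\Pi\|\to0$. Let $\mathcal E_a$ be the unitary $L_a\otimes1$. Lemmas~\ref{lem-real} and~\ref{lem-embedding} then give
\[
\mathcal E_aG\mathcal E_a^*\to(G\oplus0)\otimes\Pi\quad\text{in norm}.
\]
The operator $\mathcal E_a$ intertwines the cell distortion with the dilations of $\cL$. By Lemma~\ref{lem-kinetic}, $\tn G$ is bounded uniformly in $a$, for any fixed choice of angles. So \eqref{vitali} allows us to differentiate the last limit at $\theta=0$. The derivative of $(e^{-2\theta}T+1)^{-1}$ there is $2G-2G^2$, and therefore
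\[
\mathcal E_a\dot G\mathcal E_a^*\to\bigl((2G-2G^2)\oplus0\bigr)\otimes\Pi .
\]
But $\mathcal E_a(2G-2G^2)\mathcal E_a^*$ has the same limit. Thus $\|\dot G-2GTG\|\to0$. By \eqref{derivative}, this means $T_a'\to-2T$.

Next let $W=W(X)$ with $X=x_j-x_i$. On each face $W$ commutes with $A^{(k)}$ unless the gap $k$ lies between particles $i$ and $j$. For such a gap $ag_k\lesssim\langle X\rangle$. Changing $g_k$ by one is a translation of $\RR^{dN}$ by a vector of length $O(a)$. Writing \eqref{generator} as
\[
A^{(k)}u=\tfrac12(g_k-1)\bigl(u(g_k+1)-u(g_k-1)\bigr)+\tfrac12u(g_k+1),
\]
we see that $\|\langle X\rangle^{-1}A^{(k)}u\|\lesssim\|u\|_{H^1}$. Consequently
\begin{equation}\label{short}
|W_a'(u,v)|\lesssim\|\langle X\rangle W\|_{L^p}\|u\|_{H^2}\|v\|_{H^2}.
\end{equation}
If $W\in C^1$, we use instead the formula
\begin{align*}
[A^{(k)},W]u={}&\tfrac12g_k\bigl(W(g_k+1)-W(g_k)\bigr)u(g_k+1)\\
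&+\tfrac12(g_k-1)\bigl(W(g_k)-W(g_k-1)\bigr)u(g_k-1).
\end{align*}
It shows that
\begin{equation}\label{long}
\|W_a'\|_{L^2\to L^2}\lesssim\sup\langle X\rangle|\nabla W| .
\end{equation}
The constants in \eqref{short} and \eqref{long} do not depend on $a$. Both bounds also hold for the form $X\cdot\nabla W$, the first one by integration by parts.

Now let $W\in C_c^\infty$, and let $\sigma_\alpha$ be the sign of $n_{j\alpha}-n_{i\alpha}$. For a gap in direction $\alpha$ between $i$ and $j$, the same formula gives
\[
\|[A^{(k)},W]u-\sigma_\alpha ag_k(\partial_\alpha W)u\|\lesssim a\|u\|_{H^1}
\]
on the face. The sum of $\sigma_\alpha ag_k$ over these gaps is $a(n_{j\alpha}-n_{i\alpha})=X_\alpha+O(a)$. Hence $W_a'\to X\cdot\nabla W$ in norm from $H^1$ to $L^2$.

Finally, Cauchy's estimates give $|\nabla V_{ij}^{(1)}|\lesssim\langle X\rangle^{-1-\mu}$. So $V_{ij}$ is the sum of a function in $C_c^\infty$, a function for which \eqref{short} is arbitrarily small, and a function for which \eqref{long} is arbitrarily small. The lemma follows.
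\end{proof}

This decomposition also shows that $V_{ij}(1-\Delta)^{-1}$ and $(1-\Delta)^{-1}(X\cdot\nabla V_{ij})(1-\Delta)^{-1}$ are compact on $L^2(\RR^d)$. Under these two conditions the many-body Mourre estimate holds (\cite{PSS}, \cite{FH}, \cite[Chapter~4]{CFKS}). It states that for $\lambda_0\notin\mathcal T$ there are a bounded open interval $I\ni\lambda_0$, a constant $c>0$ and a compact self-adjoint $K$ such that
\begin{equation}\label{mourre}
1_I(H)\,(2T-x\cdot\nabla V)\,1_I(H)\ge c\,1_I(H)-K .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
By Lemma~\ref{lem-commutator} we can fix $a$ so small that \eqref{mourre} holds with $-H_a'$ in place of $2T-x\cdot\nabla V$, and with a smaller $c$. Choose the angles and a large $M$ as in Lemma~\ref{lem-exp}, and put $\zeta_0=(\lambda_0+M)^{-1}>0$.

By \eqref{derivative}, $\dot R$ satisfies an estimate of the form \eqref{mourre}. The operator $\dot R$ is bounded, and $1-1_I(H)\lesssim(R-\xi)^2$ for real $\xi$ near $\zeta_0$. Estimating the cross terms by the Cauchy--Schwarz inequality, we get new constants $c,C>0$, a number $0<\ve<\zeta_0$ and a compact self-adjoint $K$ with
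\[
\dot R+K\ge c-C(R-\xi)^2\qquad\text{for }|\xi-\zeta_0|\le\ve .
\]
For small $\gamma>0$ consider the half-strip
\[
\mathcal S=\{\zeta\in\CC\mid|\RE\zeta-\zeta_0|<\ve,\ \IM\zeta<c\gamma/2\}.
\]
For $\zeta\in\overline{\mathcal S}$ put
\[
B=R(i\gamma)+i\gamma K-\zeta=R-\zeta+i\gamma(\dot R+K)+O(\gamma^2).
\]
For a unit vector $u$ we have
\begin{gather*}
\|Bu\|\ge\IM(u,Bu)\ge c\gamma/2-C\gamma\|(R-\RE\zeta)u\|^2-O(\gamma^2),\\
\|(R-\RE\zeta)u\|\le\|(R-\zeta)u\|\le\|Bu\|+O(\gamma).
\end{gather*}
If $\gamma$ is small, these inequalities force $\|Bu\|\ge c\gamma/4$, uniformly in $\zeta$. The same argument applies to $B^*$. Thus $B$ is invertible, and $R(i\gamma)-\zeta$ is Fredholm for $\zeta\in\overline{\mathcal S}$.

Let $\Omega'$ consist of $-M$ and of all $z$ such that $\zeta=(z+M)^{-1}$ lies in $\mathcal S$ or satisfies $|\zeta|>2\|R(i\gamma)\|+2\zeta_0$. This set is open, bounded and connected, and it contains a disc $\Omega$ centered at $\lambda_0$. The half-plane $\CC_+$ corresponds to $\IM\zeta<0$, so $\Omega'\cap\CC_+$ is connected. The operator $1-(z+M)R(i\gamma)$ is Fredholm on $\overline{\Omega'}$.

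The identity \eqref{continuation} is valid also for $h=0$, with the same proof. It continues the resolvent of $H$ to $\Omega'$. As before, the multiplicity of a resonance $z$ equals the algebraic multiplicity of $(z+M)^{-1}$ as an eigenvalue of $R(i\gamma)$. This proves (1).

For (2), let $0<h\le a$. Put $m=\lceil a/h\rceil$ and $h'=a/m$, so that $h'/h\to1$. On $h\ZZ^{dN}$ we use cells of side $mh\in[a,2a]$. The operator $J_h$ preserves the cell index $n$ and acts only inside the cells. Hence it intertwines the lattice distortion with the continuum distortion of cell side $a$. By Lemma~\ref{lem-exp}, $\sup_h\tn{R_h}<\infty$. By Lemmas~\ref{lem-real} and~\ref{lem-step}, $J_hR_hJ_h^*\to R$ in norm. Lemma~\ref{lem-abstract}, applied to $\Omega'$ with $\theta=i\gamma$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar, J. M. Combes, A class of analytic perturbations for one-body \Sch Hamiltonians, Comm. Math. Phys. 22 (1971), 269--279.

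\bibitem{B} E. Balslev, Analytic scattering theory for many-body systems below the smallest three-body threshold, Comm. Math. Phys. 77 (1980), 173--210.

\bibitem{BC} E. Balslev, J. M. Combes, Spectral properties of many-body \Sch operators with dilatation-analytic interactions, Comm. Math. Phys. 22 (1971), 280--294.

\bibitem{BS} M. Breeling, A. Soffer, Three-body dispersive scattering, arXiv:1901.09438.

\bibitem{C} H. L. Cycon, Resonances defined by modified dilations, Helv. Phys. Acta 58 (1985), 969--981.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \Sch Operators, Springer, 1987.

\bibitem{D} J. Derezi\'nski, Existence and analyticity of many-body scattering amplitudes at low energies, J. Math. Phys. 28 (1987), 1080--1088.

\bibitem{EMR} M. Engelmann, J. S. M\o ller, M. G. Rasmussen, Local spectral deformation, arXiv:1508.03474.

\bibitem{FH} R. Froese, I. Herbst, A new proof of the Mourre estimate, Duke Math. J. 49 (1982), 1075--1085.

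\bibitem{G1} C. G\'erard, The Mourre estimate for regular dispersive systems, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991), 59--88.

\bibitem{G2} C. G\'erard, Distortion analyticity for $N$-particle Hamiltonians, Helv. Phys. Acta 66 (1993), 216--225.

\bibitem{Gr} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{Ha} G. A. Hagedorn, A link between scattering resonances and dilation analytic resonances in few body quantum mechanics, Comm. Math. Phys. 65 (1979), 181--188.

\bibitem{Hu} W. Hunziker, Distortion analyticity and molecular resonance curves, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem{IJ} H. Isozaki, A. Jensen, Continuum limit for lattice \Sch operators, Rev. Math. Phys. 34 (2022), 2250001.

\bibitem{KN} K. Kameoka, S. Nakamura, Continuum limit of resonances for discrete \Sch operators, arXiv:2410.18480.

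\bibitem{N} S. Nakamura, Distortion analyticity for two-body \Sch operators, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 149--157.

\bibitem{NT} S. Nakamura, Y. Tadano, On a continuum limit of discrete \Sch operators on square lattice, J. Spectr. Theory 11 (2021), 355--367.

\bibitem{PSS} P. Perry, I. M. Sigal, B. Simon, Spectral analysis of $N$-body \Sch operators, Ann. of Math. 114 (1981), 519--567.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.

\bibitem{S} I. M. Sigal, Complex transformation method and resonances in one-body quantum systems, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 103--114.

\bibitem{Si} B. Simon, The definition of molecular resonance curves by the method of exterior complex scaling, Phys. Lett. A 71 (1979), 211--214.

\end{thebibliography}

\end{document}
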